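\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\def\N{\mathbb N}
\DeclareMathOperator{\cycw}{cycw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pmw}{pmw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{There is no grid theorem for bidirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct planar bidirected graphs of arbitrarily large cycle-width in which all minors of a prescribed size have cycle-width at most~$12$.
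Consequently, the grid theorems for undirected and directed graphs have no analogue in bidirected graphs, whichever graphs one takes as grids and even if countably many families of grids are allowed.

We also prove that no bidirected graph of cycle-width greater than~$26$ has the Erd\H{o}s-P\'osa property.
Both results hold for butterfly minors and for a much more permissive minor relation.
As an application, we show that the grid theorem for a prescribed perfect matching of a bipartite graph does not extend to general graphs.
\end{abstract}

\maketitle

\section{Introduction}

What forces a graph to have large width?
For undirected graphs, Robertson and Seymour showed that a single family of graphs is responsible:

\begin{theorem}[\cite{RS}]\label{thm:RS}
For each~$k\in\N$, every undirected graph of sufficiently large tree-width has the $k\times k$ grid as a minor.
\end{theorem}

\noindent
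Johnson, Robertson, Seymour and Thomas~\cite{JRST} conjectured a directed counterpart, which Kawarabayashi and Kreutzer established:

\begin{theorem}[\cite{KK}]\label{thm:KK}
For each~$k\in\N$, every directed graph of sufficiently large directed tree-width has the cylindrical grid of order~$k$ as a butterfly minor.
\end{theorem}

\noindent
Polynomial bounds for Theorem~\ref{thm:KK} have recently been obtained in~\cite{CILNS,LPZ}.
Both theorems lead to Erd\H{o}s-P\'osa theorems.
An undirected graph has the Erd\H{o}s-P\'osa property for minors precisely if it is planar~\cite{RS}, and a strongly connected directed graph has it for butterfly minors precisely if it is a butterfly minor of a cylindrical grid~\cite{AKKW}.

\medskip

Bidirected graphs generalise directed graphs by letting an edge have two heads or two tails.
They encode graphs with a specified perfect matching, and the directed graphs among them encode the bipartite ones.
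Hatzel, Rabinovich and Wiederrecht~\cite{HRW} introduced \emph{cycle-width}, proved that Theorem~\ref{thm:KK} holds with it in place of directed tree-width, and deduced the bipartite case of Norine's matching grid conjecture~\cite{Norine}.
Wiederrecht~\cite{Wiederrecht} then proposed to approach the general case through a structure theory of bidirected graphs.
Several parts of such a theory now exist.
Menger's theorem fails in bidirected graphs, but it has useful substitutes~\cite{Menger,GNR}, and Bowler, Ghorbani, Gut, Jacobs and Reich~\cite{Hitting} bounded bidirected tree-width linearly in terms of cycle-width.
The step that would complete the parallel with directed graphs is a grid theorem.

One might expect to need several kinds of bidirected grids.
We therefore ask the question in a form that leaves their shape open.

\begin{question}\label{quest:grid}
Is there, for each~$k\in\N$, a finite set~$\mathcal H_k$ of bidirected graphs of cycle-width at least~$k$ such that every bidirected graph of sufficiently large cycle-width has a minor in~$\mathcal H_k$?
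\end{question}

\noindent
The answer should not hinge on a narrow choice of minor relation either.
We shall allow the contraction of any connected set through which all the resulting transitions can be routed (Definition~\ref{def:minor}).
This includes butterfly contractions as well as the shrinking of blossoms.

Our main result is that Question~\ref{quest:grid} has a negative answer for every~$k\ge 13$.

\begin{theorem}\label{thm:main}
For all~$h,k\ge 2$ there is a planar bidirected graph~$B$ with maximum degree~$4$ and at most~$4(2h^2+2)^{6k}$ vertices such that
\begin{enumerate}[label=(\arabic*)]
\item $B$ has cycle-width at least~$k$, and
\item every minor of~$B$ with at most~$h$ edges has cycle-width at most~$12$.
\end{enumerate}
\end{theorem}

\noindent
It does not help to admit infinitely many families of grids, as long as there are only countably many.

\begin{corollary}\label{cor:countable}
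Let~$\mathcal G_1,\mathcal G_2,\dots$ be classes of bidirected graphs, each of unbounded cycle-width.
Then some minor-closed class of planar bidirected graphs has unbounded cycle-width and contains none of the classes~$\mathcal G_i$.
\end{corollary}

The failure of a grid theorem need not entail the failure of its consequences, but the Erd\H{o}s-P\'osa theorem for minors fails as well.
A bidirected graph~$H$ has the \emph{Erd\H{o}s-P\'osa property} if there is a function~$f$ such that, for every~$m$, every bidirected graph has either~$m$ disjoint subgraphs with an~$H$ minor or a set of at most~$f(m)$ vertices meeting all such subgraphs.

\begin{theorem}\label{thm:EP}
Let~$H$ be a bidirected graph of cycle-width greater than~$26$.
For every~$k\ge2$ there is a bidirected graph~$B$ such that
\begin{enumerate}[label=(\arabic*)]
\item\label{item:half} $B$ has~$k$ subgraphs with~$H$ as a butterfly minor such that no vertex lies in more than two of them, and
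\item\label{item:integral} $B$ has at most~$3|E(H)|$ disjoint subgraphs with an~$H$ minor.
\end{enumerate}
\end{theorem}

\noindent
By~\ref{item:half}, a set meeting all these subgraphs has at least~$k/2$ vertices.
So~$H$ does not have the Erd\H{o}s-P\'osa property, for minors or for butterfly minors.
This applies in particular to large cylindrical grids, which do have the property among directed graphs.
The three settings thus compare as follows.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c}
 & \textbf{undirected} & \textbf{directed} & \textbf{bidirected}\\
\hline
\textbf{grid theorem} & \textit{yes}~\cite{RS} & \textit{yes}~\cite{KK} & \textit{no}, Theorem~\ref{thm:main}\\
\hline
\begin{tabular}{c}\textbf{Erd\H{o}s-P\'osa property for}\\ \textbf{graphs of unbounded width}\end{tabular}
 & \textit{yes}~\cite{RS} & \textit{yes}~\cite{AKKW} & \textit{no}, Theorem~\ref{thm:EP}
\end{tabular}
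\end{table}

Both theorems rest on one construction.
It consists of~$k$ pairwise intersecting paths in the plane, which oscillate at~$k$ different scales.
Every path of the resulting bidirected graph must visit the outer face whenever it has passed a few edges with two heads, whereas every large undirected cycle contains many such edges.
Hence a small minor cannot reach far from the outer face.

The use of exponentially growing layers to separate large width from all small witnesses goes back to the layered wheels of Sintiari and Trotignon~\cite{ST}, which concern induced subgraphs of undirected graphs.
In that setting, Alecu, Bonnet, Bureo Villafana and Trotignon~\cite{ABBT} have also ruled out grid theorems in a strong sense.
In our construction the obstruction comes from the signs, and it survives arbitrary deletions and the contractions described above.
The idea of overlaying many copies of~$H$ to refute the Erd\H{o}s-P\'osa property is from~\cite{RS}.
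Our lower bound on cycle-width uses the hitting theorem of~\cite{Hitting}.

\medskip

As an application we consider a graph~$G$ with a perfect matching~$M$.
If~$G$ is bipartite and matching covered and has large perfect matching width, then the argument of~\cite{HRW} finds a subdivision of a large cylindrical wall of which~$M$ induces a perfect matching.
Without bipartiteness, no comparable structure need exist (see Section~\ref{sec:matchings} for the definitions).

\begin{corollary}\label{cor:matching}
For all~$h,k\ge2$ there is a planar matching covered graph~$G$ of maximum degree~$3$ with a perfect matching~$M$ such that~$G$ has perfect matching width at least~$k$, while every $M$-conformal matching covered subgraph of~$G$ with at most~$h$ vertices of degree~$3$ has tree-width at most~$11$.
\end{corollary}

\noindent
This does not decide Norine's conjecture, in which the perfect matching may be chosen freely.
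It shows that a grid theorem for general matching covered graphs must make use of this freedom, unlike the one for bipartite graphs.

We have not optimised the constants in our results.
For fixed~$h$, Theorem~\ref{thm:main} gives $n$-vertex examples of cycle-width~$\Omega(\log n)$.
We do not know whether Question~\ref{quest:grid} has a positive answer for bidirected graphs whose cycle-width is much larger than~$\log n$.

\medskip

Section~\ref{sec:proofs} contains the construction and the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:countable} and Theorem~\ref{thm:EP}.
Corollary~\ref{cor:matching} is derived in Section~\ref{sec:matchings}.
Undefined terminology is as in~\cite{Diestel}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Minors and cycle-width in bidirected graphs}

A \emph{bidirected graph} is a finite loopless multigraph in which each edge has a sign, $+$ or~$-$, at each of its two ends.
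An edge with sign~$-$ at~$u$ and sign~$+$ at~$v$ is \emph{directed from~$u$ to~$v$}.
We call the paths and cycles of the underlying multigraph \emph{undirected paths} and \emph{undirected cycles}.
A \emph{path} or \emph{cycle}, without this qualifier, is one in which any two consecutive edges have different signs at the vertex between them.
Connectedness, planarity and tree-width~$\tw$ refer to the underlying multigraph, and `disjoint' means vertex-disjoint.
A bidirected graph is \emph{circular} if it is connected, has an edge, and has each of its edges on a cycle.

\begin{definition}\label{def:minor}
A bidirected graph~$H$ is a \emph{minor} of a bidirected graph~$B$ if there are disjoint non-empty connected sets~$X_v\subseteq V(B)$ for~$v\in V(H)$ and distinct edges~$\hat e\in E(B)$ for~$e\in E(H)$ such that
\begin{enumerate}[label=(M\arabic*)]
\item if~$e$ joins~$u$ and~$v$, then~$\hat e$ joins~$X_u$ and~$X_v$;
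\item\label{item:route} if~$e$ and~$f$ have different signs at~$v$, then~$B[X_v]$ contains a path~$P_v(e,f)$ from the end of~$\hat e$ in~$X_v$ to the end of~$\hat f$ in~$X_v$ such that the sequence~$\hat e\,P_v(e,f)\,\hat f$ changes sign at every vertex of~$P_v(e,f)$.
\end{enumerate}
\end{definition}

\noindent
By~\ref{item:route} and the disjointness of the sets~$X_v$, paths of~$H$ lift to paths of~$B$.
The minor relation is therefore transitive.

Suppose that an edge~$e=uv$ is the only edge with its sign at~$u$.
The \emph{butterfly contraction} of~$e$ deletes~$e$, moves all other edges at~$u$ to~$v$, gives them the sign that~$e$ had at~$v$, and deletes any loops.
A \emph{butterfly minor} is obtained by deletions and butterfly contractions.
Taking~$X_v=\{u,v\}$ shows that every butterfly minor is a minor.
A \emph{subdivision} of~$H$ replaces edges by paths with the same signs at their ends, and it has~$H$ as a butterfly minor.

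All that we need to know about a small minor is that it is carried by few paths.
Let~$J$ be a multigraph and~$p\in\N$.
A \emph{$p$-frame} of~$J$ in~$B$ consists of disjoint non-empty connected subgraphs~$U_v\subseteq B$ for~$v\in V(J)$ and distinct edges~$\hat e$ joining~$U_u$ to~$U_v$ for~$e=uv\in E(J)$, such that each~$U_v$ and each~$\hat e$ is a union of members of one fixed set of at most~$p$ paths of~$B$.
A $p$-frame of~$J$ restricts to a $p$-frame of each subgraph of~$J$.
The union of the graphs~$U_v$ and the edges~$\hat e$ is the \emph{union} of the frame.

\begin{lemma}\label{lem:frame}
If a circular bidirected graph~$H$ with at most~$h$ edges is a minor of~$B$, then~$H$ has an $h^2$-frame in~$B$.
\end{lemma}

\begin{proof}
Both signs occur at each vertex~$v$ of~$H$.
Let~$U_v$ be the union of the paths~$P_v(e,f)$, where~$e$ has sign~$+$ and~$f$ has sign~$-$ at~$v$.
It contains the end in~$X_v$ of every edge~$\hat e$ at~$X_v$, and it is connected since~$P_v(e,f')$ meets both~$P_v(e,f)$ and~$P_v(e',f')$.
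Regard the edges~$\hat e$ as further paths.
As~$h\ge 2$ and all degrees in~$H$ are at most~$h$, the number of paths is at most
\[
h+\sum_{v\in V(H)}\frac{d(v)^2}{4}\le h+\frac{h^2}{2}\le h^2. \qedhere
\]
\end{proof}

The \emph{porosity} of an edge cut of~$B$ is the largest number of its edges that a collection of disjoint cycles can contain.
Consider a tree whose inner nodes have degree~$3$ and whose leaves are the vertices of~$B$.
Each of its edges splits~$V(B)$ in two and so defines a cut.
The \emph{cycle-width}~$\cycw(B)$ is the least~$w$ for which there is such a tree whose cuts all have porosity at most~$w$~\cite{HRW,Wiederrecht}.
We need one upper and one lower bound on it.

\begin{lemma}\label{lem:upper}
Let~$t\ge0$.
If all circular subgraphs of~$H$ have tree-width at most~$t$, then~$\cycw(H)\le 2t+2$.
\end{lemma}

\begin{proof}
Deleting the edges that lie on no cycle does not affect any porosity.
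Afterwards each component is circular or a single vertex, so we may assume that~$\tw(H)\le t$.
Take a tree-decomposition of width at most~$t$ whose tree has maximum degree at most~$3$ and has, for each vertex~$v$ of~$H$, a separate leaf whose bag contains~$v$.
Pass to the subtree spanned by these leaves and suppress the nodes of degree~$2$.
For each cut defined by the resulting tree, some adhesion set of the decomposition contains an end of every edge of the cut.
This set has at most~$t+1$ vertices, and a collection of disjoint cycles has at most two edges at each of them.
\end{proof}

\begin{theorem}[Bowler, Ghorbani, Gut, Jacobs and Reich~\cite{Hitting}]\label{thm:hitting}
Let~$S$ be a set of vertices of a bidirected graph.
If no collection of disjoint cycles covers more than~$w$ vertices of~$S$, then some set of at most~$w$ vertices meets every cycle that meets~$S$.
\end{theorem}

\begin{lemma}\label{lem:lower}
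If~$B$ has~$k$ pairwise intersecting cycles such that no vertex lies on more than two of them, then~$\cycw(B)\ge k/6$.
\end{lemma}

\begin{proof}
Suppose that~$k>6w$ and that all cuts defined by a tree~$T$ have porosity at most~$w$.
Fix one of these cuts.
As in~\cite{Hitting}, subdivide each of its edges once, apply Theorem~\ref{thm:hitting} to the set of new vertices, and replace any new vertex in the hitting set by a neighbour.
This gives at most~$w$ vertices of~$B$ that meet all cycles crossing the cut.
So at most~$2w$ of our~$k$ cycles cross it.
The others intersect pairwise and hence all lie on one side.
Orient the corresponding edge of~$T$ towards that side.

Some node of~$T$ has all its edges oriented towards it.
Since~$k>6w$, one of our cycles crosses none of the at most three cuts at this node.
It then lies in the intersection of the sides to which these edges point.
But this intersection has at most one vertex, a contradiction.
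\end{proof}

\subsection{Strips and rings}

Let~$k,g\ge2$.
We construct a bidirected graph~$S=S(k,g)$, the \emph{strip}, which is shown in Figure~\ref{fig:strip}.
A \emph{position} is an integer~$x$ with~$0<x<g^k$.
Its \emph{level}~$\lambda(x)$ is the least~$j\in\{1,\dots,k\}$ for which~$g^{k-j}$ divides~$x$.

The strip has \emph{inner vertices}~$a(x,j)$ and~$b(x,j)$ for every position~$x$ and every~$j$ with~$\lambda(x)\le j\le k$.
In addition it has \emph{ends}~$s_j=b(0,j)$ and~$t_j=a(g^k,j)$ for~$1\le j\le k$.
The inner vertices with~$j=k$ form the \emph{floor}.
For each position~$x$ we add the following edges, which form the \emph{ladder at~$x$}:
\begin{itemize}
\item \emph{vertical edges}, directed from~$a(x,j)$ to~$a(x,j+1)$ and from~$b(x,j)$ to~$b(x,j+1)$, for~$\lambda(x)\le j<k$;
\item \emph{rungs}, directed from~$a(x,j)$ to~$b(x,j)$, for~$\lambda(x)<j\le k$;
\item a \emph{bottom edge} between~$a(x,k)$ and~$b(x,k)$, with sign~$-$ at both ends.
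\end{itemize}
Finally, for each~$j$ and each multiple~$x$ of~$g^{k-j}$ with~$0\le x<g^k$, we add a \emph{horizontal edge of layer~$j$} between~$b(x,j)$ and~$a(x+g^{k-j},j)$.
If~$x>0$ and~$\lambda(x)=j$, this edge has sign~$+$ at both ends, and we call it \emph{twisted}.
Otherwise it is directed from~$b(x,j)$ to~$a(x+g^{k-j},j)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.55cm,y=1.1cm,
 pt/.style={circle,fill=black,inner sep=1.2pt},
 de/.style={->,>=stealth,thick},
 te/.style={thick,dashed},
 be/.style={thick,densely dotted}]
\foreach \j in {1,2,3}{
 \node[pt,label=left:{$s_{\j}$}] (b0l\j) at (0.2,-\j) {};
 \node[pt,label=right:{$t_{\j}$}] (a8l\j) at (7.8,-\j) {};}
\foreach \x/\j in {4/1,2/2,4/2,6/2,1/3,2/3,3/3,4/3,5/3,6/3,7/3}{
 \node[pt] (a\x l\j) at (\x-0.2,-\j) {};
 \node[pt] (b\x l\j) at (\x+0.2,-\j) {};}
\foreach \x in {1,...,7} \node at (\x,-3.65) {\small$\x$};
\begin{scope}[red!75!black]
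 \foreach \u/\v in {b0l1/a4l1,a4l1/a4l2,a4l2/a4l3,b4l1/b4l2,b4l2/b4l3}
  \draw[de] (\u)--(\v);
 \draw[te] (b4l1)--(a8l1);
 \draw[be] (a4l3) to[bend right=80] (b4l3);
\end{scope}
\begin{scope}[blue!75!black]
 \foreach \u/\v in {b0l2/a2l2,a2l2/a2l3,b2l2/b2l3,a4l2/b4l2,b4l2/a6l2,a6l2/a6l3,b6l2/b6l3}
  \draw[de] (\u)--(\v);
 \draw[te] (b2l2)--(a4l2);
 \draw[te] (b6l2)--(a8l2);
 \foreach \x in {2,6} \draw[be] (a\x l3) to[bend right=80] (b\x l3);
\end{scope}
\foreach \u/\v in {b0l3/a1l3,a2l3/b2l3,b2l3/a3l3,a4l3/b4l3,b4l3/a5l3,a6l3/b6l3,b6l3/a7l3}
 \draw[de] (\u)--(\v);
\foreach \u/\v in {b1l3/a2l3,b3l3/a4l3,b5l3/a6l3,b7l3/a8l3}
 \draw[te] (\u)--(\v);
\foreach \x in {1,3,5,7} \draw[be] (a\x l3) to[bend right=80] (b\x l3);
\end{tikzpicture}
\caption{The strip~$S(3,2)$, with~$P_1$ in red, $P_2$ in blue and~$P_3$ in black.
Twisted edges are dashed and bottom edges are dotted.}
\label{fig:strip}
\end{figure}

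For each~$j$ we define a path~$P_j$ from~$s_j$ to~$t_j$, which uses all horizontal edges of layer~$j$.
At a position~$x$ with~$\lambda(x)<j$, it passes from~$a(x,j)$ to~$b(x,j)$ along the rung.
At a position~$x$ with~$\lambda(x)=j$, it descends from~$a(x,j)$ to~$a(x,k)$, takes the bottom edge, climbs from~$b(x,k)$ to~$b(x,j)$, and leaves along a twisted edge.
The sign changes at every inner vertex, so~$P_j$ is indeed a path.
We record four properties of the strip.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:paths}
Every edge lies on one of~$P_1,\dots,P_k$.
The inner vertices~$a(x,j)$ and~$b(x,j)$ lie on~$P_{\lambda(x)}$ and~$P_j$ and on no other of these paths.
In particular, the paths intersect pairwise.
\item\label{S:forward}
If an edge has sign~$-$ at an inner vertex outside the floor, then it is directed, and its head is an inner vertex.
\item\label{S:disc}
The strip can be drawn in a closed disc whose boundary contains, in this cyclic order, the ends~$s_1,\dots,s_k$, the floor, and the ends~$t_k,\dots,t_1$.
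No undirected cycle of a ladder encloses a vertex.
\item\label{S:block}
Let~$Q\subseteq E(S)$ contain a horizontal edge and an even number of edges at each inner vertex.
Then~$Q$ contains at least~$g-1$ twisted edges.
\end{enumerate}

Property~\ref{S:paths} is immediate.
For~\ref{S:forward}, note that both ends of a bottom edge lie on the floor and that the edge at~$t_j$ is twisted, since~$\lambda(g^k-g^{k-j})=j$.
For~\ref{S:disc}, use the drawing of Figure~\ref{fig:strip}.
It has no crossings because a horizontal edge of layer~$j$ passes only over positions of level greater than~$j$.

To prove~\ref{S:block}, let~$j$ be largest such that~$Q$ contains a horizontal edge of layer~$j$.
Split the horizontal edges of this layer into blocks of~$g$ consecutive edges, each block running from one multiple of~$g^{k-j+1}$ to the next.
The~$g-1$ positions at which consecutive edges of a block meet have level~$j$.
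Let~$x$ be one of them.
The edges leaving the ladder at~$x$ are horizontal, and there are two of them in each layer from~$j$ to~$k$.
The set~$Q$ contains an even number of these edges, and none from a layer beyond~$j$.
So it contains both or neither of the two in layer~$j$.
It follows that~$Q$ contains an entire block, and all edges of a block but the first are twisted.

\medskip

We say that a bidirected graph~$B$ \emph{contains the strip~$S$} if it arises from~$S$ by changing signs at ends, identifying ends, and adding vertices and edges, where no new edge is incident with an inner vertex of~$S$.
The next lemma combines~\ref{S:forward} and~\ref{S:block} and is the key to both theorems.

\begin{lemma}\label{lem:floor}
Let~$g\ge 2p+2$, let~$B$ contain the strip~$S=S(k,g)$, and let~$W$ be a union of at most~$p$ paths of~$B$.
Suppose that~$Q\subseteq E(W)\cap E(S)$ contains a horizontal edge and an even number of edges at each inner vertex.
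Then~$W$ contains a path of inner vertices of~$S$ from an end of an edge of~$Q$ to the floor.
\end{lemma}

\begin{proof}
By~\ref{S:block}, the set~$Q$ contains more than~$2p$ twisted edges.
So one of the paths forming~$W$, say~$P$, contains three of them.
Let~$e$ be the middle one along~$P$, and let~$b(x,j)$ be its left end, which is an inner vertex.
Traverse~$P$ in the direction in which it enters~$b(x,j)$ through~$e$.
It arrives there with sign~$+$.

Whenever~$P$ arrives with sign~$+$ at an inner vertex outside the floor, it leaves along an edge with sign~$-$.
By~\ref{S:forward}, this edge is directed and brings~$P$ to another inner vertex, again with sign~$+$.
Thus, until it meets the floor, $P$ visits only inner vertices and uses only directed edges.
Since~$P$ still has a twisted edge ahead of it, it does meet the floor.
\end{proof}

The \emph{ring}~$R(k,g)$ is obtained from~$S(k,g)$ by identifying~$s_j$ with~$t_j$ for each~$j$.
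This turns each~$P_j$ into a cycle, so the ring is circular by~\ref{S:paths}.
It has maximum degree~$4$ and~$\sum_{j=1}^k(2g^j-1)\le 4g^k$ vertices.
Bending Figure~\ref{fig:strip} into an annulus, we draw the ring in the plane so that the floor lies on the outer face and no undirected cycle of a ladder encloses a vertex.

\subsection{Small minors of rings}

A plane graph is \emph{outerplane} if all its vertices lie on the outer face, and \emph{$2$-outerplane} if deleting the vertices on its outer face leaves an outerplane graph.
Every $2$-outerplane graph has tree-width at most~$5$; see~\cite{Bodlaender}.

\begin{lemma}\label{lem:ring}
If~$g\ge2p+2$ and~$J$ has a $p$-frame in~$R(k,g)$, then~$\tw(J)\le5$.
\end{lemma}

\begin{proof}
Contracting a spanning tree of each~$U_v$ and deleting everything else except the edges~$\hat e$ gives a plane drawing of~$J$.
Let~$V_1$ be the set of those~$v\in V(J)$ for which~$U_v$ meets the floor.
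These vertices lie on the outer face of~$J$, so it suffices to show that~$J-V_1$ is outerplane.

Let~$W$ be the union of the frame restricted to~$J-V_1$.
It is a union of at most~$p$ paths and avoids the floor.
By Lemma~\ref{lem:floor}, no undirected cycle of~$W$ contains a horizontal edge.
Hence every undirected cycle of~$W$ lies in a ladder and encloses no vertex.
So~$W$ is outerplane, and so is the drawing of~$J-V_1$ obtained from it.
\end{proof}

\begin{proposition}\label{prop:ring}
Let~$g\ge 2h^2+2$.
Then~$\cycw(R(k,g))\ge k/6$, and every circular minor of~$R(k,g)$ with at most~$h$ edges has tree-width at most~$5$.
\end{proposition}

\begin{proof}
By~\ref{S:paths}, the cycles arising from~$P_1,\dots,P_k$ satisfy the hypothesis of Lemma~\ref{lem:lower}.
The second assertion follows from Lemmas~\ref{lem:frame} and~\ref{lem:ring}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
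Let~$B=R(6k,2h^2+2)$.
This graph is planar, has the required degree and size, and satisfies~$\cycw(B)\ge k$ by Proposition~\ref{prop:ring}.
Let~$H$ be a minor of~$B$ with at most~$h$ edges.
Every circular subgraph of~$H$ is such a minor too, and so has tree-width at most~$5$.
Lemma~\ref{lem:upper} now gives~$\cycw(H)\le12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
We choose bidirected graphs~$H_1,B_1,H_2,B_2,\dots$ in turn.
Cycle-width is at most the number of edges, so we can choose~$H_i\in\mathcal G_i$ with~$\cycw(H_i)>12$ and with more edges than each of~$B_1,\dots,B_{i-1}$.
Then let~$B_i$ be given by Theorem~\ref{thm:main} for~$k=i+1$ and~$h=\max_{j\le i}|E(H_j)|$.

The minors of the graphs~$B_j$ form a minor-closed class of planar bidirected graphs of unbounded cycle-width.
No~$H_i$ belongs to this class: it is too large to be a minor of~$B_j$ for~$j<i$, and it is not a minor of~$B_j$ for~$j\ge i$ by the choice of~$B_j$.
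\end{proof}

\subsection{The Erd\H{o}s-P\'osa property}

We begin with a consequence of Lemma~\ref{lem:floor} and planarity.
A \emph{link} of a strip is an undirected path in it between two distinct ends.
The two endvertices of a link~$Q$ divide the boundary of the disc in~\ref{S:disc} into two open arcs, one of which contains the whole floor.
We say that~$Q$ \emph{shields} the ends of the strip that lie on the other arc.

\begin{lemma}\label{lem:shield}
Let~$g\ge2p+2$, and let~$B$ contain the strip~$S=S(k,g)$ with no ends identified.
Let~$Q$ and~$Q'$ be links of~$S$ such that~$Q$ shields an endvertex of~$Q'$.
Then every union of at most~$p$ paths of~$B$ that contains~$Q'$ meets~$Q$.
\end{lemma}

\begin{proof}
Let~$W$ be such a union.
All edges at ends of~$S$ are horizontal, so Lemma~\ref{lem:floor} applies to~$E(Q')$.
Hence~$W$ contains an undirected path in~$S$ from the shielded endvertex of~$Q'$ to the floor.
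This path joins the two boundary arcs determined by~$Q$, and so it meets~$Q$.
\end{proof}

We shall also use brambles.
A \emph{bramble} of a graph is a family of connected vertex sets any two of which intersect or are joined by an edge, and its \emph{order} is the least size of a set meeting all its members.
A graph has tree-width at least~$t$ if and only if it has a bramble of order at least~$t+1$~\cite{SeymourThomas}.

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
Put~$h=|E(H)|$, $p=h^2$ and~$g=2p+2$.
By Lemma~\ref{lem:upper}, there is a circular subgraph~$J$ of~$H$ with~$\tw(J)\ge13$.

Replace each vertex of~$H$ of degree~$d\ge1$ by a directed path on~$d$ vertices, and attach its~$d$ edges to distinct vertices of this path, keeping their signs, so that the edges with sign~$+$ come first.
Each edge of the new path is the only edge with sign~$-$ at its tail or the only edge with sign~$+$ at its head, and butterfly contractions of these edges recover the original vertex.
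So the resulting bidirected graph~$H'$ has~$H$ as a butterfly minor.
It has maximum degree at most~$3$ and at most~$3h$ edges.

We now construct~$B$.
For each~$v\in V(H')$ take~$k$ vertices~$v^1,\dots,v^k$, which we call \emph{hubs}.
For each edge~$e=uv$ of~$H'$ take a new copy~$S_e$ of~$S(k,g)$, and identify its ends~$s_j$ and~$t_j$ with~$u^j$ and~$v^j$, respectively.
Give the edges of~$S_e$ at~$u^j$ and~$v^j$ the signs that~$e$ has at~$u$ and~$v$.

For each~$j$, the hubs~$v^j$ and the paths~$P_j$ of all the strips form a subdivision of~$H'$.
By~\ref{S:paths}, no vertex lies in more than two of these~$k$ subdivisions.
This proves~\ref{item:half}.

By Lemma~\ref{lem:frame}, every subgraph of~$B$ with an~$H$ minor contains a $p$-frame of~$J$.
Say that a frame \emph{crosses}~$S_e$ if its union contains a link of~$S_e$ from some~$s_i$ to some~$t_j$.
Two disjoint $p$-frames cannot cross the same strip.
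Indeed, if their links start at~$s_i$ and~$s_{i'}$ with~$i'<i$, then the first link shields~$s_{i'}$, contrary to Lemma~\ref{lem:shield}.
There are at most~$3h$ strips, so~\ref{item:integral} will follow once we show that every $p$-frame of~$J$ crosses a strip.

\smallskip

Suppose that some $p$-frame~$(U_z)_{z\in V(J)}$ crosses no strip.
Its union is connected, so all hubs in it are among~$v^1,\dots,v^k$ for a single vertex~$v$ of~$H'$.
Let~$Z$ be the set of those~$z\in V(J)$ for which~$U_z$ contains a hub.
For each~$z\in Z$ choose an index~$\iota(z)$ with~$v^{\iota(z)}\in U_z$; the map~$\iota$ is injective.
The frame of any component of~$J-Z$ uses only inner vertices of one strip, and so it is also a frame in~$R(k,g)$.
By Lemma~\ref{lem:ring},
\begin{equation}\label{eq:rest}
\tw(J-Z)\le5.
\end{equation}

For~$0\le j\le k$ write~$Z_{\le j}=\{z\in Z:\iota(z)\le j\}$ and~$Z_{>j}=Z\setminus Z_{\le j}$.
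We claim that~$J$ does not have four disjoint undirected paths between~$Z_{\le j}$ and~$Z_{>j}$.
Otherwise, restricting the frame to these paths gives four disjoint connected subgraphs of~$B$, each a union of at most~$p$ paths of~$B$.
Each of the four contains an undirected path from~$\{v^i:i\le j\}$ to~$\{v^i:i>j\}$ with no hub in its interior.
Such a path is a link of one of the at most three strips at~$v$, so two of the four links lie in the same strip.
Let these be~$Q$, from~$v^a$ to~$v^c$, and~$Q'$, from~$v^{a'}$ to~$v^{c'}$, where~$a<a'\le j<c$.
Then~$Q$ shields~$v^{a'}$.
By Lemma~\ref{lem:shield}, the subgraph containing~$Q'$ meets~$Q$, and this contradiction proves the claim.

By Menger's theorem for undirected graphs, there is a set~$Y_j$ of at most three vertices that separates~$Z_{\le j}$ from~$Z_{>j}$ in~$J$.
Let~$\mathcal B$ be a bramble of~$J$ of order at least~$14$.
The members of~$\mathcal B$ that avoid~$Y_j$ lie in a single component~$K_j$ of~$J-Y_j$, and~$K_j$ avoids~$Z_{\le j}$ or~$Z_{>j}$.
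As~$Z_{>k}=\emptyset$, there is a least~$j\ge1$ such that~$K_j$ avoids~$Z_{>j}$.
Then~$K_{j-1}$ avoids~$Z_{\le j-1}$, either by the minimality of~$j$ or because~$Z_{\le0}=\emptyset$.

The set~$Y=Y_{j-1}\cup Y_j\cup\iota^{-1}(j)$ has at most seven vertices.
Every member of~$\mathcal B$ that avoids~$Y$ lies in both~$K_{j-1}$ and~$K_j$ and avoids~$\iota^{-1}(j)$, so it avoids~$Z$.
These members form a bramble of~$J-Z$ of order at least~$14-7=7$.
Hence~$\tw(J-Z)\ge6$, contradicting~\eqref{eq:rest}.
\end{proof}

\section{An Application: Grids for a Prescribed Perfect Matching}\label{sec:matchings}

A connected graph~$G$ is \emph{matching covered} if each of its edges lies in a perfect matching.
Given a perfect matching~$M$ of~$G$, a subgraph~$G'$ is \emph{$M$-conformal} if~$M\cap E(G')$ is a perfect matching of~$G'$.
The \emph{perfect matching width}~$\pmw(G)$ is defined like cycle-width, except that a cut is measured by the largest number of its edges in a perfect matching of~$G$~\cite{Norine}.

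A bidirected graph~$B$ determines a graph~$G(B)$ with a perfect matching~$M$ as follows.
Replace each vertex~$v$ by two vertices~$v^+$ and~$v^-$ joined by an edge of~$M$, and attach each edge that has sign~$\alpha$ at~$v$ to~$v^\alpha$.
The cycles of~$B$ then correspond to the $M$-alternating cycles of~$G(B)$.
The following comparison of the two widths is standard (compare~\cite{HRW}), and we include its short proof.

\begin{lemma}\label{lem:pmw}
Every bidirected graph~$B$ satisfies~$\cycw(B)\le2\pmw(G(B))$.
\end{lemma}

\begin{proof}
Take a tree witnessing that~$\pmw(G(B))=w$.
Pass to the subtree spanned by the leaves~$v^+$, suppress its nodes of degree~$2$, and rename each~$v^+$ as~$v$.
Every cut of~$B$ defined by the new tree has a side of the form~$X=\{v:v^+\in A\}$, where~$A$ is a side of a cut defined by the old tree.

Let~$A'=\{v^+,v^-:v\in X\}$.
At most~$w$ edges of~$M$ leave~$A$, so~$A$ and~$A'$ differ in at most~$w$ vertices.
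Therefore every perfect matching of~$G(B)$ has at most~$2w$ edges leaving~$A'$.
The edges of any collection of disjoint cycles of~$B$ extend to a perfect matching of~$G(B)$ by edges of~$M$.
So the cut at~$X$ has porosity at most~$2w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Let~$h'=4h+2$, let~$B=R(12k,2h'^2+2)$, and let~$G=G(B)$ with its perfect matching~$M$.
At each vertex of~$B$ there are at most two edges of each sign, and edges of equal sign are consecutive in our drawing.
So~$G$ is planar and has maximum degree~$3$.
It is matching covered because~$B$ is circular, and~$\pmw(G)\ge k$ by Proposition~\ref{prop:ring} and Lemma~\ref{lem:pmw}.

Let~$G'$ be an $M$-conformal matching covered subgraph of~$G$ with at most~$h$ vertices of degree~$3$.
We may assume that~$G'$ has more than one edge.
Then~$G'=G(B')$ for a subgraph~$B'$ of~$B$.
Every edge of~$G'$ outside~$M$ lies on an $M$-alternating cycle of~$G'$, so~$B'$ is circular.
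At most~$h$ vertices of~$B'$ have degree greater than~$2$, and none has degree greater than~$4$.

Unless~$B'$ is a single cycle, it thus consists of at most~$2h$ paths or cycles that meet only in these vertices.
Shorten each of them, or the single cycle, to at most two edges by butterfly contractions, without creating loops.
This shows that~$B'$ is a subdivision of a circular minor~$H$ of~$B$ with at most~$h'$ edges.
By Proposition~\ref{prop:ring} we have~$\tw(H)\le5$, and hence~$\tw(B')\le5$.
Replacing each vertex~$v$ by~$v^+$ and~$v^-$ in all bags of a tree-decomposition of~$B'$ gives~$\tw(G')\le11$.
\end{proof}

\end{document}
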